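# Quantifying the entanglement in single-photon recoil on free electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coincidence experiments in the electron microscope have resolved the recoil of single cathodoluminescence photons and have shown that the electron-photon pairs are entangled. How much entanglement a partially coherent beam produces in a lossy sample has remained open. We derive an exact expression for the distillable entanglement that holds for mixed electron states, any coupling strength and any loss. For a planar film it equals the Shannon information in the recoil image, up to a correction that depends only on the illumination and vanishes for wide beams. We also show that this amount can be certified without a model of the source, by sampling the position correlation at the Nyquist spacing of the collection pupil. For a uniformly filled rectangular pupil, the certificate exceeds the standard entropic position-momentum bound by 2.44 ebits per pair and reveals steering at any beam coherence.

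---

A fast electron crossing a thin sample in a transmission electron microscope (TEM) can emit light directly, for instance as transition radiation. In this coherent form of cathodoluminescence (CL), the electron supplies the energy and transverse momentum of the photon. Time-resolved detectors make it possible to match each photon to its electron [1,2]. Preimesberger *et al.* [1] used such coincidences to resolve the recoil from a silicon membrane. The deflections of the coincident electrons formed a ghost image of the photon collection mirror, in agreement with a first-order theory based on energy-momentum conservation.

Entanglement within these pairs was proposed [3,4] and has since been observed with a quantum eraser [5] and with near- and far-field ghost images [6]. The latter experiment fitted Gaussian point spread functions and found $\Delta x_-^2\Delta k_+^2=0.502\pm0.047$. This is below the separability limit of 1, but above the value of 1/4 at which this product demonstrates steering. Rembold *et al.* [7] gave a state-agnostic bound on the entanglement of formation, whose two-outcome form reaches at most one ebit per axis. Larger amounts can be certified from second moments [8] or from the entropic bound of Schneeloch and Howland [9]. On the theory side, Yuge *et al.* [10] quantified the spatial entanglement of a pure one-photon state through its subsystem purity.

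The pairs in a TEM are far from pure. The illuminated area is much wider than the coherence length, and the electron also excites guided modes, plasmons and photons that are never collected. The subsystem purity then no longer measures entanglement, and lower bounds do not tell how much entanglement they miss.

In this Letter, we determine the distillable entanglement of this mixed state and show that the recoil image of Ref. [1] measures it. We then give a model-independent certificate that attains this value. The work is theoretical, and all proofs are in the supplemental material.

We express momenta in units of $\hbar$ and take logarithms to base 2. The von Neumann entropy is $S$, and $H$ and $h$ are the discrete and differential Shannon entropies. The electron coordinate $x\in\mathbb R^3$ consists of the transverse position and the comoving coordinate $z-vt$. We assume that the electron velocity is constant during the passage, as in Ref. [1], and that the field and sample respond linearly and start in their ground state. To all orders in the coupling, the interaction then acts as [11,12]

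$$|x\rangle_A|0\rangle\;\longrightarrow\; e^{i\phi(x)}\,|x\rangle_A\,|f_x\rangle_B\,|g_x\rangle_E . \tag{1}$$

Here $A$ is the electron, $B$ is the collected light and $E$ contains every other excitation. The states $f_x$ and $g_x$ are multimode coherent states. For an arbitrary incident density matrix $\rho_{\rm in}$, we define

$$\rho_0(x,x')=\rho_{\rm in}(x,x')\,e^{i\phi(x)-i\phi(x')}\langle g_{x'}|g_x\rangle,\qquad \rho_1(x,x')=\rho_0(x,x')\,\langle f_{x'}|f_x\rangle . \tag{2}$$

Thus $\rho_1$ is the outgoing electron state, and $\rho_0$ includes only the decoherence caused by uncollected excitations. We assume that both have finite entropy.

The distillable entanglement $E_D$ is the number of Bell pairs (ebits) per copy that can be extracted by local operations and two-way classical communication. The distillable key $E_K$ is the corresponding number of secret bits. For any sample, beam and collection efficiency,

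$$E_D=E_K=S(\rho_1)-S(\rho_0). \tag{3}$$

Equation (3) holds because a measurement of $x$ leaves the light in a pure state, even after losses. The pair is therefore a continuous-variable version of the one-way maximally correlated states, whose distillable entanglement was found in finite dimensions by Cornelio *et al.* [13]. We give a direct proof for the continuous case. It remains to express Eq. (3) through measured quantities.

We now consider a planar film, with a collection efficiency that depends on photon direction and energy. A photon with transverse wave vector $\mathbf k_\perp$ and frequency $\omega$ takes the momentum $(\mathbf k_\perp,\omega/v)$ from the electron. Let $K$ be the total momentum taken by the collected photons, $F$ its distribution, and $P$ the final electron momentum. We find the exact recoil law

$$P=P_0-K,\qquad P_0\ \text{independent of}\ K . \tag{4}$$

The distribution $W_0$ of $P_0$ is the momentum distribution of $\rho_0$. It is the energy- and angle-resolved spectrum of the electrons that arrive *without* a collected photon. With $W_1$ denoting the distribution of $P$, the mutual information between photon momentum and electron recoil is

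$$I\equiv I(K;P)=h(W_1)-h(W_0). \tag{5}$$

The same equations hold for heralded pairs. Then $F$ is the normalized one-photon spectrum and $W_1$ is the coincidence image, which reduces to the expression in Ref. [1] when $W_0$ is sharp. If the photon frequency is resolved and only the transverse motion is kept, they hold in $d=2$ dimensions instead of $d=3$.

For the illumination we use the Schell model [14], in which an envelope $a(x)$ is lit by an incoherent mixture of plane waves with momentum density $w$. Neither function has to be Gaussian. Our central result is

$$\boxed{\,I\;\le\;E_D=E_K\;\le\;I+\delta\,},\qquad \delta=h\big(w*|\hat a|^2\big)-h(w), \tag{6}$$

where $\hat a$ is the normalized Fourier transform of $a$. The correction $\delta$ is the entropy that diffraction at the envelope adds to the incident beam. It is independent of the sample, the losses and the coupling strength. For a collimated Gaussian beam of transverse purity $\mu$, it is $\delta=-\log(1-\mu)$ in $d=2$. For a wide beam, each bit of information in the recoil image is therefore one distillable ebit, and no protocol can extract more.

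The lower bound in Eq. (6) does not need the Schell model. Since $I>0$ whenever $K$ takes more than one value, there is no coherence threshold below which distillable entanglement disappears. Losses enter only by reshaping $F$ and broadening $W_0$.

Equation (6) relies on the coherence expressed by Eq. (1). Momentum data cannot test this assumption, because a separable mixture of narrow wave packets can reproduce any far-field image. We therefore add a near-field measurement and drop the model altogether.

Consider an arbitrary pair state with finite marginal entropies. The photon has passed a polarizer and a pupil that confines its transverse wave vector to a rectangle $\Omega$ with sides $b_1,b_2$ and area $|\Omega|$. Let $C(y|x)$ be the probability density of the photon position $Y=y$, referred to the sample plane, given the electron position $X=x$. We read this density only on the Nyquist lattice $\mathcal L=(2\pi/b_1)\mathbb Z\times(2\pi/b_2)\mathbb Z$, with a freely chosen origin $y(x)$:

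$$q_\ell(x)=\frac{(2\pi)^2}{|\Omega|}\,C\big(y(x)+\ell\,\big|\,x\big),\qquad \ell\in\mathcal L . \tag{7}$$

These numbers sum to one. Let $H_N$ be their Shannon entropy, averaged over $x$. Then

$$E_D\;\ge\;\mathcal B\equiv\log|\Omega|-h(K|P)-H_N , \tag{8}$$

and $\mathcal B>0$ also proves that the electron steers the photon [15]. Only the photon optics must be trusted. Detector blur and pixelation leave the bound valid.

For coherent CL that fills the pupil with uniform amplitude and phase, $C$ is a product of $\mathrm{sinc}^2$ functions. With $y(x)=x$, every lattice point but one falls on a zero of this pattern. Hence $H_N=0$ and $\mathcal B=I$, so **the certificate reaches the true distillable entanglement to within $\delta$**. It is positive for any beam coherence.

We can compare this with the bound of Ref. [9] for the same direction of inference,

$$E_D\ge\mathcal B_{\rm SH}=2\log2\pi-h(K|P)-h(Y|X). \tag{9}$$

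We show that $\mathcal B_{\rm SH}$ is exactly the average of $\mathcal B$ over the lattice origin. Choosing the best origin is therefore never worse, for any pupil-limited state. For the uniformly filled pupil, the gain is

$$\mathcal B-\mathcal B_{\rm SH}=4(1-\gamma_E)\log e\approx2.44\ \text{ebits}, \tag{10}$$

where $\gamma_E$ is Euler's constant. The entropic steering criterion of Ref. [16] requires $I>1.55$ for this state, whereas Eq. (8) requires only $I>0$. Criteria based on $\Delta x_-^2$ do not detect the exact state at all, because a $\mathrm{sinc}^2$ profile has infinite variance.

Evaluating $H_N$ requires the tails of $C$. A second certificate needs only its peak and allows a pupil of any shape, including the horseshoe of Ref. [1]. Let $\eta$ be the average of $q_0(x)$, which is the Strehl ratio of the position correlation. Divide the pupil into $m$ zones of equal area, and let $J$ be the zone that the photon passes. For $\eta\ge1/m$, the entanglement of formation obeys

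$$E_F\;\ge\;G_m(\eta)-H(J|P),\qquad G_m(\eta)=\log m-H_2(\eta)-(1-\eta)\log(m-1), \tag{11}$$

where $H_2$ is the binary entropy. A positive right-hand side again proves steering.

To illustrate the magnitudes, we take the wavelength of 550 nm, the momentum spread $\sigma=0.489\ \mu\mathrm m^{-1}$ and the beam diameter of 23 μm from Ref. [6]. We model the beam as Gaussian, with this spread on both axes, and assume a uniformly filled square pupil of side $k_0/2$, where $k_0=\omega/c$. This gives $\delta<0.05$ and

$$3.1<E_D<3.7\quad\text{ebits per heralded pair}. \tag{12}$$

With ideal optics, Eq. (8) certifies more than 3.1 ebits, while Eq. (9) certifies less than 1.2. With phase aberrations, Eq. (11) and four pupil quadrants still demonstrate steering for any $\eta\ge0.8$. These are predictions for the stated optics, not a reanalysis of the published data.

We have shown that the recoil image of coherent CL from a film determines the distillable entanglement of the pairs, including partial coherence, multiple emission and loss. Within the model, the measurement needs only two electron spectra, one with and one without coincidence filtering. Adding a near-field image removes the model and, for a diffraction-limited pupil, costs nothing in the certified amount.

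Our statements concern exact probability distributions, so an experiment will need its own finite-statistics analysis. The certificates refer to the ensemble of detected pairs. Distillation itself would require joint operations on many electrons, which are not yet available. The relation between entanglement and image information can already be used to compare samples, apertures and illumination settings on a common scale.

---

# Supplemental Material

## Joint state of the electron and the collected light

We recall the derivation of Eq. (1) [11,12]. At constant velocity, the comoving position $\hat x$ is conserved. The interaction with the normal modes $c_j$ of the field and sample is

$$H(t)=\sum_j\big[\gamma_j(\hat x,t)\,c_j^\dagger+\text{h.c.}\big].$$

The commutator $[H(t),H(t')]$ depends only on $\hat x$, so it commutes with $H$ at all times. The Magnus series therefore ends at second order:

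$$U=e^{i\phi(\hat x)}\exp\sum_j\big[\beta_j(\hat x)c_j^\dagger-\beta_j^*(\hat x)c_j\big],\qquad \beta_j=-\frac i\hbar\int dt\,\gamma_j .$$

Sums over continuous mode labels are integrals. We take $\sum_j|\beta_j|^2$ to be finite, with the usual cutoff at large momentum transfer.

For each $x$, $U$ turns the ground state into a product of coherent states. Mirrors, filters and detector inefficiency are passive linear transformations, which preserve this product form. Separating the collected modes from all others gives Eq. (1). Tracing out $E$ yields

$$\rho_{AB}=V\rho_0V^\dagger,\qquad (V\psi)(x)=\psi(x)\,|f_x\rangle . \tag{S1}$$

Since $V$ is an isometry, $S(\rho_{AB})=S(\rho_0)$. The electron marginal is $\rho_A=\rho_1$. The entropy of $\rho_B$ is at most $S(\rho_0)+S(\rho_1)$ and is therefore finite.

## Distillable entanglement and key

We abbreviate $S_0=S(\rho_0)$ and $S_1=S(\rho_1)$.

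### Lower bound

The hashing inequality [17] states that, in finite dimensions,

$$E_D\ge S(\rho_A)-S(\rho_{AB}). \tag{S2}$$

It extends to any state with finite marginal entropies as follows. Each party projects onto the first $r$ eigenvectors of its marginal, and both keep the pair only if both succeed. The success probability tends to one as $r\to\infty$.

The ordered eigenvalues of the unnormalized truncated state are bounded by those of $\rho_{AB}$ and converge to them. The same is true of its $A$ marginal and $\rho_A$. Both entropies thus converge by dominated convergence, which gives Eq. (S2) in the limit. Since a Bell pair yields one secret bit, $E_K\ge E_D\ge S_1-S_0$.

### Upper bound

The state (S1) is supported in the range of the projector

$$\Pi=VV^\dagger=\int dx\,|x\rangle\langle x|\otimes|f_x\rangle\langle f_x| .$$

Fix $\epsilon>0$ and consider $n$ copies. Let $\tau_n$ be the part of $\rho_{AB}^{\otimes n}$ with eigenvalues at most $2^{-n(S_0-\epsilon)}$. Let $Q$ project onto the eigenvectors $e_i$ of $\rho_1^{\otimes n}$ with eigenvalues at least $2^{-n(S_1+\epsilon)}$. Then

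$$\tau_n\le2^{-n(S_0-\epsilon)}\,\Pi^{\otimes n},\qquad \operatorname{tr}Q\le2^{n(S_1+\epsilon)} .$$

By the law of large numbers, $\operatorname{tr}\tau_n\to1$ and $\operatorname{tr}Q\rho_1^{\otimes n}\to1$. The gentle measurement lemma then gives $\|\rho_{AB}^{\otimes n}-Q\tau_nQ\|_1\to0$.

Write $\mathbf x=(x_1,\dots,x_n)$, $f_{\mathbf x}=\bigotimes_jf_{x_j}$ and $|v_{\mathbf x}\rangle=\sum_ie_i^*(\mathbf x)|e_i\rangle$. The operator

$$Q\,\Pi^{\otimes n}Q=\int d\mathbf x\;|v_{\mathbf x}\rangle\langle v_{\mathbf x}|\otimes|f_{\mathbf x}\rangle\langle f_{\mathbf x}|$$

is separable and has trace $\operatorname{tr}Q$. Hence there is a separable state $\sigma_n$ with

$$Q\tau_nQ\le2^{n(S_1-S_0+2\epsilon)}\,\sigma_n . \tag{S3}$$

Local operations and classical communication keep $\sigma_n$ separable. A separable state has overlap at most $1/M$ with a maximally entangled state of Schmidt rank $M$. It also passes the privacy test for an $M$-valued key with probability at most $1/M$, whereas a state close to an ideal private state passes with probability close to one [18].

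By Eq. (S3), the output of any protocol applied to $\rho_{AB}^{\otimes n}$ passes either test with probability at most

$$2^{n(S_1-S_0+2\epsilon)}/M+o(1).$$

For small enough $\epsilon$, this tends to zero at any rate $n^{-1}\log M$ that stays above $S_1-S_0$ by a fixed margin. This proves Eq. (3).

## Recoil law for a planar film

Translation invariance in the film plane and in time gives $\beta_j(x)=\beta_je^{-i\kappa_j\cdot x}$, with $\kappa_j=(\mathbf k_\perp,\omega/v)$, and a constant $\phi$. Consequently $f_x=e^{-i\hat K\cdot x}f$, where $\hat K=\sum_{j\in B}\kappa_jc_j^\dagger c_j$ and $f$ is the state emitted at $x=0$. The distribution $F$ of $\hat K$ in the state $f$ is determined by

$$\langle f_{x'}|f_x\rangle=\int F(dk)\,e^{-ik\cdot(x-x')}=\exp\int d\kappa\,\Gamma_B(\kappa)\big[e^{-i\kappa\cdot(x-x')}-1\big]. \tag{S4}$$

Here $\Gamma_B$ is the mean density of collected photons. In the notation of Ref. [1] it is $\alpha_\gamma\rho_{\rm TR}$, after a change of variables. The overlap $\langle g_{x'}|g_x\rangle$ has the same form, with the rest of the loss spectrum in place of $\Gamma_B$. It describes an independent random momentum transfer $K_E$.

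Because $V\psi=e^{-i\hat K\cdot\hat x}(\psi\otimes f)$, the outcome $K=k$ leaves the electron in the state $e^{-ik\cdot\hat x}\rho_0e^{ik\cdot\hat x}$. This proves Eq. (4), and Eq. (5) follows from $h(P|K)=h(W_0)$. Detecting no photon corresponds to $k=0$ and leaves the state $\rho_0$.

Heralding one photon replaces $f$ by its normalized one-photon component. The heralding probability does not depend on $x$, so Eq. (S1) keeps its form with the same $\rho_0$. If $\omega$ is also measured, the longitudinal phase factor is a unitary on the electron alone. Tracing out that coordinate then leaves Eq. (S1) in $d=2$. The proof of Eq. (3) uses only Eq. (S1) and thus covers these cases.

## Entanglement and the information in the recoil image

### Lower bound for an arbitrary beam

The conditional electron states all have entropy $S_0$, and their average is $\rho_1$. Hence $S_1-S_0$ is the Holevo information that the electron holds about $K$. The Holevo bound, applied to a measurement of $P$, gives $S_1-S_0\ge I$.

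If $I=0$, the distribution of $P_0-k$ is the same for $F$-almost every $k$. No probability distribution is invariant under a nonzero translation, so $K$ must then be constant.

### Upper bound for a Schell beam

The incident state is

$$\rho_{\rm in}(x,x')=a(x)a^*(x')\int dp\,w(p)\,e^{ip\cdot(x-x')} .$$

We assume that $|a|^2$ and $w$ are bounded probability densities and that the differential entropies below are finite. The uncollected excitations replace $w$ by the density $W$ of $p-K_E$, which is also bounded. Thus

$$\rho_0=(2\pi)^d\,a(\hat x)\,W(\hat p)\,a(\hat x)^\dagger,\qquad W_0=W*|\hat a|^2 .$$

We bound $S_1$ from above and $S_0$ from below. The Frank-Lieb inequality [19] states that any density matrix on $L^2(\mathbb R^d)$ satisfies $S\le h(X)+h(P)-d\log2\pi$. Applied to $\rho_1$, it gives

$$S_1\le h(|a|^2)+h(W_1)-d\log2\pi . \tag{S5}$$

The Kato-Seiler-Simon inequality [20] states that $\|u(\hat x)v(\hat p)\|_r\le(2\pi)^{-d/r}\|u\|_r\|v\|_r$ for $r\ge2$, with the Schatten norm on the left. Taking $u=a$, $v=\sqrt W$ and $r=2s$ with $s>1$, we obtain

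$$\operatorname{tr}\rho_0^{\,s}\le(2\pi)^{d(s-1)}\int dx\,|a|^{2s}\int dp\,W^s .$$

We take logarithms, divide by $1-s$ and use $S_0\ge(1-s)^{-1}\log\operatorname{tr}\rho_0^{\,s}$. The Rényi entropies of the bounded densities tend to their differential entropies as $s\downarrow1$, so

$$S_0\ge h(|a|^2)+h(W)-d\log2\pi . \tag{S6}$$

The envelope entropy cancels between Eqs. (S5) and (S6), leaving

$$S_1-S_0\le h(W_1)-h(W)=I+h(W_0)-h(W).$$

Let $Z$, $N$ and $K_E$ be independent, with $Z\sim|\hat a|^2$ and $N\sim w$. By data processing,

$$h(W_0)-h(W)=I(Z;Z+N-K_E)\le I(Z;Z+N)=\delta .$$

This completes the proof of Eq. (6).

Suppose that $a$ is real and that $|a|^2$ and $w$ are Gaussian, with variances $L^2$ and $\sigma_w^2$ per axis. Then $|\hat a|^2$ has variance $1/4L^2$, and

$$\delta=\frac d2\log\Big(1+\frac1{4L^2\sigma_w^2}\Big).$$

The beam purity is $\mu=(1+4L^2\sigma_w^2)^{-d/2}$, which gives $\delta=-\log(1-\mu)$ for $d=2$.

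## Certification without a model of the source

In this section the photon Hilbert space is $L^2(\Omega)$ and $\rho_{AB}$ is arbitrary. The variables $X$ and $P$ may be the outcomes of any two electron measurements. We denote the photon state conditioned on $X=x$ by $\tau_x$, and its average entropy by $S(B|X)$.

### A general inequality

The following argument belongs to the family of uncertainty relations with quantum memory [21]. The same combination of entropies was used as a steering witness for discrete measurements in Ref. [22].

Purify $\rho_{AB}$ by a system $R$, and let $\chi$ denote Holevo information. A measurement of $K$ leaves $AR$ in a pure state, so the conditional states of $A$ and $R$ have equal entropies. Therefore

$$S(\rho_A)-S(\rho_{AB})=S(\rho_A)-S(\rho_R)=\chi(K{:}A)-\chi(K{:}R).$$

The Holevo bound gives $\chi(K{:}A)\ge I(K;P)$. Adding the outcome $X$ to $R$ cannot reduce its information, so

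$$\chi(K{:}R)\le I(K;X)+\chi(K{:}R\,|X)\le I(K;X)+S(B|X).$$

The last step holds because, given $x$, the system $R$ is part of a purifying system for $\tau_x$, whose entropy is $S(\tau_x)$. With Eq. (S2), we obtain

$$E_D\ge h(K|X)-h(K|P)-S(B|X). \tag{S7}$$

For heralded pairs from a film, $S(B|X)=0$ and $h(K|X)=h(K)$. The right-hand side then equals $I$ for any emission profile.

### Sampling on the Nyquist lattice

Define the diffraction-limited modes $u_y(k)=|\Omega|^{-1/2}e^{-ik\cdot y}$ on $\Omega$. The image intensity of $\tau_x$ is

$$C(y|x)=\frac{|\Omega|}{(2\pi)^2}\,\langle u_y|\tau_x|u_y\rangle . \tag{S8}$$

For a rectangle, $\{u_{y+\ell}\}_{\ell\in\mathcal L}$ is an orthonormal Fourier basis for every $y$. The samples $q_\ell$ in Eq. (7) are thus the populations of $\tau_x$ in this basis.

For any photon state $\tau$, let $\bar\tau=\sum_\ell q_\ell|u_{y+\ell}\rangle\langle u_{y+\ell}|$. Its momentum distribution is uniform on $\Omega$. Monotonicity of the relative entropy $D$ under the momentum measurement gives

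$$H(q)-S(\tau)=D(\tau\|\bar\tau)\ge\log|\Omega|-h(K)_\tau . \tag{S9}$$

This is the number-phase uncertainty relation [19,23], written for a pupil. Applying it to each $\tau_x$ gives $h(K|X)-S(B|X)\ge\log|\Omega|-H_N$. Inserting this into Eq. (S7) proves Eq. (8).

Detector blur replaces $q$ by a mixture of the distributions for different origins. Equation (S9) holds for each origin and $H$ is concave, so the bound remains valid. If $K$ is recorded in pixels $J$ of area $\Delta$, one may use $h(K|P)\le H(J|P)+\log\Delta$.

### Steering

Suppose that there is a local-hidden-state model [15]. The photon is then in a state $\sigma_\lambda$, and the electron outcomes are random functions of $\lambda$. By concavity, $h(K|P)$ is at least the average of $h(K)_{\sigma_\lambda}$. Likewise, $H_N$ is at least the average entropy of the populations of $\sigma_\lambda$ in the basis with origin $y(X)$.

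Equation (S9) and $S(\sigma_\lambda)\ge0$ show that these two averages sum to at least $\log|\Omega|$. Every such model therefore has $\mathcal B\le0$.

### Comparison with the continuous entropic bound

A unit cell $\mathcal C$ of $\mathcal L$ has area $|\mathcal C|=(2\pi)^2/|\Omega|$. Write $q^{\,y}_\ell=|\mathcal C|\,C(y+\ell|x)$. Splitting the plane into cells gives

$$h(Y|X=x)=\log|\mathcal C|+\frac1{|\mathcal C|}\int_{\mathcal C}dy\,H(q^{\,y}).$$

Since $\log|\Omega|+\log|\mathcal C|=2\log2\pi$, the average of $\mathcal B$ over the origin is $\mathcal B_{\rm SH}$.

For the uniformly filled pupil, $\tau_x=|u_x\rangle\langle u_x|$. Along each axis, in units of the lattice spacing, $Y-X$ has the density $s(t)=\sin^2(\pi t)/(\pi t)^2$. Using $\sum_{n\in\mathbb Z}s(t+n)=1$, we find

$$\int dt\,s(t)\ln\sin^2\pi t=\int_0^1dt\,\ln\sin^2\pi t=-2\ln2 .$$

Differentiating $\int_0^\infty t^{z-1}\sin^2t\,dt=-2^{-z-1}\Gamma(z)\cos(\pi z/2)$ at $z=-1$ gives

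$$\int dt\,s(t)\ln(\pi t)^2=2(1-\gamma_E-\ln2).$$

The entropy of $s$ is the second integral minus the first, namely $2(1-\gamma_E)$ nats. There are two axes, and $H_N=0$ for $y(x)=x$, which proves Eq. (10).

The steering criterion of Ref. [16] is $h(K|P)+h(Y|X)<2\log\pi e$. For this state it becomes $I>4(1-\gamma_E)\log e-2\log(e/2)\approx1.55$.

### Bound from the Strehl ratio

Equation (S8) holds for a pupil of any shape. The bound below plays the role of the Fano steering bounds of Ref. [24], with the peak height in place of an agreement probability. Set $G_m(t)=0$ for $t<1/m$, so that $G_m$ is convex on $[0,1]$. We first show that every photon state $\tau$ and every $y$ satisfy

$$H(J)_\tau\ge G_m\big(\langle u_y|\tau|u_y\rangle\big). \tag{S10}$$

Let $\tau$ be pure, let $\Pi_j$ project onto zone $j$, and put $\tilde\tau=\sum_j\Pi_j\tau\Pi_j$. Then $H(J)_\tau=D(\tau\|\tilde\tau)$. Because $\|\Pi_ju_y\|^2=1/m$, the Cauchy-Schwarz inequality gives $\langle u_y|\tilde\tau|u_y\rangle\le1/m$.

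Now apply the two-outcome measurement that projects onto $u_y$, and write $t=\langle u_y|\tau|u_y\rangle$. For $t\ge1/m$, monotonicity bounds $D(\tau\|\tilde\tau)$ from below by the binary relative entropy between $t$ and $1/m$, which is $G_m(t)$. For $t<1/m$ the claim is trivial. Concavity of $H$ and convexity of $G_m$ extend Eq. (S10) to mixed states.

Take any decomposition of $\rho_{AB}$ into pure states, labeled by $i$. Measuring $P$ prepares an ensemble of photon states. By the Holevo bound, the average entanglement of the decomposition is therefore at least

$$I(J;P|i)=H(J|i)-H(J|P,i)\ge H(J|i,X)-H(J|P)\ge G_m(\eta)-H(J|P).$$

The last step applies Eq. (S10) to each conditional photon state and then uses Jensen's inequality. Minimizing over decompositions proves Eq. (11).

In a local-hidden-state model, the same steps give $H(J|P)\ge H(J|\lambda)\ge G_m(\eta)$. A positive right-hand side in Eq. (11) thus excludes every such model.

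## Evaluating the example

At 550 nm, $k_0=11.42\ \mu\mathrm m^{-1}$, and the side of the square pupil is $b=5.71\ \mu\mathrm m^{-1}$. A square centered at $|\mathbf k_\perp|=0.6k_0$, with one side along the radial direction, lies inside the light cone and avoids the dark axis of transition radiation. We assume that a mask makes the transmitted amplitude and phase uniform.

We take $W_0$ to be Gaussian with $\sigma=0.489\ \mu\mathrm m^{-1}$ per axis and attribute this spread to the incident beam. The envelope has $L=5.75\ \mu\mathrm m$, the rms width per axis of a uniform disc 23 μm across. Then $\mu=1/(4L^2\sigma^2)=0.032$ and $\delta=0.046$.

In two dimensions, the entropy power inequality [25] reads $2^{h(P)}\ge2^{h(P_0)}+2^{h(K)}$. A Gaussian also maximizes the entropy at fixed variance. These two facts give

$$3.16<\log\Big(1+\frac{b^2}{2\pi e\sigma^2}\Big)\le I\le\log\Big(1+\frac{b^2}{12\sigma^2}\Big)<3.63 .$$

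Equation (6) now yields Eq. (12), and Eq. (10) yields $\mathcal B_{\rm SH}<1.2$.

For the quadrant test, we measure $K$ from the pupil center and guess the sign of each component from that of $-P=K-P_0$. The guess fails only if that component of $K$ lies between 0 and the corresponding component of $P_0$. The probability of this is at most $\sigma/b<0.086$, for any centered $W_0$ of rms width $\sigma$.

Fano's inequality then gives $H(J|P)\le2H_2(0.086)<0.85$, whereas $G_4(0.8)>0.96$. Phase aberrations leave the momentum statistics unchanged, and $G_4$ is increasing. The right-hand side of Eq. (11) is therefore positive for all $\eta\ge0.8$.
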